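# Absolute measurement of molecular electric dipoles against the charge of a trapped ion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a polar molecule held a few micrometers from a trapped ion. We show that the Stark shift of one rotational line, averaged over a sphere of radius $R$ around the ion, contains an $R^{-4}$ term fixed by the ion's charge, the rotational constant and the dipole moment alone. To second order in the field, this holds exactly for any electrodes, stray and radio-frequency fields, micromotion and thermal motion within the sphere. The ion's position need not be known. A finite set of positions extracts this term with an exponentially small bias. For RbCs on 252 optical-lattice sites, we bound the geometric bias of the dipole moment by $1.2\times10^{-6}$ and project a statistical error of $6\times10^{-5}$ in $10^5$ s of interrogation.

## I. Introduction

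Single polar molecules can now be trapped, prepared in a chosen rotational state and kept coherent for seconds [1,2]. They have been entangled with each other [1] and coupled coherently to single atoms [3], and platforms combining them with trapped ions have been designed [4]. In all these systems the interaction strength is set by the molecular electric dipole moment (EDM), $\mu$.

Spectroscopy gives only the product of $\mu$ and a field, so the field must be calibrated separately. Precision capacitors reach a few parts in $10^5$, for OCS in a molecular beam [5] and for the polarizability of trapped Yb atoms [6]. Results for trapped molecules are much poorer. For RbCs, $\mu=1.225(3)(8)$ D, the larger uncertainty being systematic [7]. For the molecular ion CaH$^+$, a field calibrated by the micromotion of an atomic ion gave $5.34(19)$ D [8].

Mur-Petit and García-Ripoll [9,10] proposed to orient a neutral molecule with ultrafast pulses and to read its EDM from the interferometric phase of a nearby ion. They projected a relative uncertainty of $10^{-2}$–$10^{-3}$ and identified the ion–molecule distance $z_0$ as a main limitation. They also mentioned the Stark shift in the ion's field, but set it aside as too weak. Present coherence times make that shift easy to resolve.

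In this work we give a protocol that needs no knowledge of $z_0$, no field calibration, no model of the trap and no oriented molecule. It rests on an exact identity that separates the ion's charge from every other source of field. We bound the error of its finite version and show that this error can be made arbitrarily small. The same argument removes $z_0$ from an interferometer on the ion.

Several ingredients are known. Separating inner and outer sources by spherical harmonics is Gauss's method in geomagnetism, where it is also applied to mean-square fields [11]. Separating $r^{-4}$ from $r^{-6}$ terms yields core polarizabilities from Rydberg spectra [12]. The $R^{-4}$ ion–molecule potential is discussed in Ref. [4], and we use standard Richardson extrapolation and octahedral cubature [13]. What we add is the identity for an arbitrary response tensor in unknown fluctuating fields, the protocol built on it, and its error bound.

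Section II sets out the model, and Sec. III gives the identity and the protocol. Section IV evaluates the bounds for RbCs, and Sec. V describes an implementation. Technical proofs, and estimates of effects outside the model, are in the Appendixes.

## II. Theoretical approach

### A. Model of the ion–molecule system

An ion of charge $q>0$ and mass $m$ is trapped near one site of an optical lattice. We write $k=q/4\pi\epsilon_0$. The molecule occupies another site, displaced from the first by a known vector $\mathbf X=R\mathbf n$, with $|\mathbf n|=1$.

Let $\mathbf a$ be the ion's displacement from the first site minus the molecule's displacement from its own. This vector includes the unknown centering error, thermal and zero-point motion, and micromotion. The field at the molecule is

$$
\mathbf E=\mathbf C+\mathbf F,\qquad \mathbf C(\mathbf X)=k\,\frac{\mathbf X-\mathbf a}{|\mathbf X-\mathbf a|^3}. \tag{1}
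$$

The ambient field $\mathbf F(\mathbf X)$ comes from static and radio-frequency (rf) voltages, patch charges and the ion's images.

To second order in the field, a transition of the molecule has frequency

$$
\nu(\mathbf X)=\nu_0(\mathbf X)+\big\langle \mathbf E\cdot K\mathbf E+Q:\nabla\mathbf E\big\rangle . \tag{2}
$$

The brackets average over time and over the unperturbed motional state. The symmetric tensors $K$ and $Q$ describe the Stark and quadrupole shifts, and neither is assumed known. The term $\nu_0$ includes Zeeman and light shifts. We make three assumptions.

1. $|\mathbf a|\le a_*$.
2. In a ball $R<D$, with $D>a_*$, the field $\mathbf F$ is uniformly bounded and is the gradient of a harmonic potential. The Taylor series of $\nu_0$ converges uniformly in this ball.
3. The joint distribution of $\mathbf a$ and $\mathbf F$ does not depend on which site the molecule occupies.

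Otherwise $\mathbf a$ and $\mathbf F$ may be correlated in any way, as they are under micromotion.

### B. Parity and the scalar Stark coefficient

Reference [9] prepares a superposition of the rotational states $J=0$ and $J=2$ and assigns it the dipole $\langle0|\hat\mu|2\rangle$. This matrix element is zero, because both states have even parity and $\hat\mu$ is odd. Raman pulses with $\Delta J=0,\pm2$ preserve parity, so they cannot create a dipole either. The leading effect of $\mu$ on such a molecule is the quadratic term in Eq. (2).

The tensor $K$ depends on the hyperfine mixing of the upper state and on the quantization axis, but its trace does not. For a linear rotor with levels $hBJ(J+1)$, and any line from $J=0$ to a level $J\ge1$,

$$
\kappa\equiv\tfrac13\operatorname{tr}K=\frac{\mu^2}{6h^2B}. \tag{3}
$$

For $J=0\to1$ we also have $\|K\|\le 8\kappa/5$. Both facts are derived in Appendix A. It therefore suffices to measure $\kappa$.

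## III. EDM measurement protocols

### A. Measurement at a single distance

At one position, Eq. (2) mixes $\kappa$ with many unknowns. At a distance of 4 µm, a position error of 100 nm changes the ion's Stark shift by 10%. The quadrupole shift and the rf Stark shift can each be as large as the signal. A fit over several distances requires a model for these effects and for the motion. The following result makes such a model unnecessary.

### B. An exact identity for the spherical mean

A bar denotes the average over $\mathbf n$ at fixed $R$.

**Theorem 1.** For $a_*<R<D$,

$$
\bar\nu(R)=\frac{\kappa k^2}{R^4}+\sum_{l\ge1}\frac{b_l}{R^{2l+4}}+\frac cR+\sum_{s\ge0}f_sR^{2s}, \tag{4}
$$

where $b_l$, $c$ and $f_s$ are independent of $R$, and

$$
|b_l|\le(l+1)\|K\|k^2\langle|\mathbf a|^{2l}\rangle. \tag{5}
$$

Thus the coefficient of $R^{-4}$ is exactly $\kappa k^2$, whatever $\mathbf a$, $\mathbf F$, $Q$ and $\nu_0$ may be.

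*Proof.* Let $\gamma$ be the angle between $\mathbf a$ and $\mathbf n$. Expand

$$
\mathbf C=\sum_{l\ge0}\mathbf C_l,\qquad 
\mathbf C_l=-k\nabla\frac{|\mathbf a|^lP_l(\cos\gamma)}{R^{l+1}},\qquad 
\mathbf F=\sum_{s\ge0}\mathbf F_s ,
$$

with $\mathbf F_s$ homogeneous of degree $s$ in $\mathbf X$. These series converge uniformly on the sphere. Derivatives of harmonic functions are harmonic, so every Cartesian component is a power of $R$ times a spherical harmonic:

| Term | Radial factor | Degree of the harmonic |
|---|---|---|
| $\mathbf C_l$ | $R^{-l-2}$ | $l+1$ |
| $\nabla\mathbf C_l$ | $R^{-l-3}$ | $l+2$ |
| $\mathbf F_s$ | $R^s$ | $s$ |

Harmonics of different degree are orthogonal. We apply this to the four parts of Eq. (2).

*The ion's field squared.* The mean of $\mathbf C_l\cdot K\mathbf C_{l'}$ vanishes unless $l=l'$. Since $\mathbf C_0=k\mathbf n/R^2$ does not involve $\mathbf a$, the term $l=0$ gives $k^2\operatorname{tr}K/3R^4$. For $l\ge1$ we use

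$$
\overline{(l+1)^2P_l^2+\sin^2\!\gamma\,P_l'^2}=\frac{(l+1)^2+l(l+1)}{2l+1}=l+1 .
$$

This gives $\overline{|\mathbf C_l|^2}=(l+1)k^2|\mathbf a|^{2l}/R^{2l+4}$, and hence Eq. (5).

*The cross term.* The mean of $\mathbf C_l\cdot K\mathbf F_s$ vanishes unless $s=l+1$. Every surviving term is then proportional to $R^{-l-2}R^{l+1}=R^{-1}$.

*The ion's field gradient.* The term $Q:\nabla\mathbf C$ contains only degrees $\ge2$, so its mean is zero.

*The background.* What remains is

$$
\nu_b=\nu_0+\langle\mathbf F\cdot K\mathbf F+Q:\nabla\mathbf F\rangle .
$$

This is a sum of homogeneous polynomials in $\mathbf X$. Those of odd degree have zero mean, which leaves the powers $R^{2s}$.

The orthogonality holds for each realization of $(\mathbf a,\mathbf F)$. By assumption 3, averaging over realizations adds no dependence on $\mathbf X$. ∎

The Laurent coefficients of $\bar\nu$ are unique, so the data determine $\kappa$. The theorem itself does not use the rotor model. For any neutral particle obeying Eq. (2), $-2h\kappa$ is the difference between the static scalar polarizabilities of the two levels.

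### C. Finite protocol and applications

Choose radii $R_j=\rho_jR_0$ with $\rho_j\ge\rho_0=1$. On each sphere choose a rule $\mathcal M_j$, that is, a finite average with positive weights. We require it to be exact for polynomials of degree $N+1$, with $N\ge4$ even. Choose radial weights satisfying

$$
\sum_jw_j\rho_j^{-4}=1,\qquad\sum_jw_j\rho_j^{-1}=0. \tag{6}
$$

The protocol has five steps.

(i) Trap the ion near the reference site.

(ii) Place the molecule at one of the chosen sites. Draw the site at random, so that slow drifts respect assumption 3.

(iii) Measure one $J=0\to1$ line by Ramsey spectroscopy.

(iv) Optionally, repeat without the ion and subtract.

(v) From the accumulated data, form

$$
\hat S=\sum_jw_j\mathcal M_j[\nu],\qquad 
\hat\mu=\frac{4\pi\epsilon_0hR_0^2}{q}\sqrt{6B\hat S}. \tag{7}
$$

The target of $\hat S$ is $S=\kappa k^2/R_0^4$. To bound the bias, let $G$ measure the ambient gradient through

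$$
|\mathbf F_0|\le GR_0,\qquad|\mathbf F_s|\le GR\,(R/D)^{s-1}\quad(s\ge1).
$$

Let $\eta<1$ bound both $a_*/R_0$ and every $R_j/D$, and let $\|Q\|_1$ be the trace norm.

**Theorem 2.** The bias obeys

$$
\Big|\hat S-S-\sum_jw_j\mathcal M_j[\nu_b]\Big|\le
\sum_{l=1}^{N/2-1}|b_l|\,\Big|\sum_j\frac{w_j}{R_j^{2l+4}}\Big|+\sum_j|w_j|\,\tau(R_j), \tag{8}
$$

where

$$
\tau(R)=\frac{\binom{N+3}{3}}{(1-\eta)^4}
\left[\frac{\langle|\mathbf a|^N\rangle}{R^N}+\frac{R^N}{D^N}\right]
\left[\frac{\|K\|k^2}{R^4}+\frac{\|Q\|_1k}{R^3}+\frac{2\|K\|kG}{R}\right]. \tag{9}
$$

Suppose also that the degree-$s$ part of $\nu_b$ is bounded by $\nu_*(R/D)^s$. Then there are explicit weights on $N+1$ spheres between $R_0$ and $2R_0$ for which

$$
|\hat S-S|=O\big(N^3(9\eta)^N\big), \tag{10}
$$

without step (iv).

The proof is in Appendix B. If $\eta<1/9$ and positions can be chosen freely, a bias $\varepsilon$ requires only $O(\log^3(1/\varepsilon))$ positions.

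The statistical error follows from Eq. (7). A Ramsey shot of duration $T$ and unit contrast has frequency uncertainty $1/2\pi T$. Distributing $n_{\rm sh}$ shots in proportion to the absolute weights gives

$$
\frac{\delta\mu}{\mu}=\frac{W}{4\pi ST\sqrt{n_{\rm sh}}},\qquad W=\sum_j|w_j|. \tag{11}
$$

Step (iv) doubles $W$.

The same argument has three further applications.

**(A) Fewer spheres.** Averaging over the sublevels of $J=1$, as is done for tensor shifts in clocks [14], makes $K$ isotropic and removes $Q$. Now $\mathbf C_l$ and $\mathbf F_{l+1}$ derive from potentials of degrees $l$ and $l+2$, so their scalar product has zero mean. Hence $c=0$, and the second condition in Eq. (6) can be dropped.

**(B) No length standard.** Suppose the ambient field is linear in position, with mean gradient $\Gamma$. Let the confinement along $z$ be static, so that $\Gamma_{zz}=-m\omega_z^2/q$, and use the rigid-rotor line to $|J=1,m_J=0\rangle$. Equation (A2) and $\operatorname{tr}\Gamma=0$ give

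$$
c=\tfrac23k\operatorname{tr}(K\Gamma)=-\frac35\,\frac{\kappa k^2}{\ell^3},\qquad \ell^3=\frac{kq}{m\omega_z^2}.
$$

If positions are known only in an unknown unit $d$, the measured coefficients are $A'=\kappa k^2/d^4$ and $c'=c/d$. Eliminating $d$ yields

$$
\kappa k^2=A'\ell^4\left(\frac{5|c'|}{3A'}\right)^{4/3}. \tag{12}
$$

The EDM then follows from measured frequencies, the ion's charge and mass, and fundamental constants.

**(C) Readout on the ion.** Suppose the particle does have a static laboratory-frame dipole $\boldsymbol\mu$, as assumed in Ref. [9]. Let a state-dependent force along the trap axis $z$ open and close an interferometer on the ion. To first order in the coupling, the phase between the arms is

$$
\phi(\mathbf X)=-\hbar^{-1}\!\int\boldsymbol\mu\cdot\big(\langle\mathbf C\rangle_1-\langle\mathbf C\rangle_0\big)\,dt .
$$

Only $\mathbf C_1=k[3\mathbf n(\mathbf n\cdot\mathbf a)-\mathbf a]/R^3$ has degree two. Since $\overline{(3n_z^2-1)^2}=4/5$,

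$$
\mu_z=-\frac{5\hbar R^3}{4k\Lambda}\,\overline{(3n_z^2-1)\phi},\qquad
\Lambda=\int\big(\langle a_z\rangle_1-\langle a_z\rangle_0\big)\,dt . \tag{13}
$$

In a harmonic trap, $\Lambda$ is the applied differential impulse divided by $m\omega_z^2$. One sphere suffices, and the unknown offset and the temperature drop out. We have neglected the change of the image field between the arms, which enters at relative order $(R/D)^5$.

## IV. Numerical estimates

The numbers below are direct evaluations of the formulas above. No simulation is involved.

We take Ca$^+$ and RbCs, with $\mu=1.225$ D and $B=490$ MHz [7]. The lattice is cubic with period $b=572.5$ nm, half the wavelength near which the rotational light shift of RbCs vanishes [2].

We use three spheres of lattice sites, each carrying a rule of degree seven (Appendix C), so $N=6$. The radial weights solve Eq. (6) together with $\sum_jw_j\rho_j^{-6}=0$. Step (iv) removes the background.

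| $(R_j/b)^2$ | $R_j$ (µm) | Sites | $w_j$ |
|---|---|---|---|
| 41 | 3.67 | 96 | −1.221 |
| 81 | 5.15 | 78 | 9.660 |
| 324 | 10.3 | 78 | −15.889 |

At $R_0$ the ion's field is 107 V/m, and $S\approx148$ Hz. We assume the following.

- **Motion:** $\langle|\mathbf a|^6\rangle^{1/6}\le100$ nm and $\eta=0.15$. This allows for the ground-state widths of the molecule at 20 kHz (34 nm) and the ion at 300 kHz (21 nm), plus a 40 nm centering error.
- **Trap:** $D=1$ mm and $G\le k/R_0^3=2.9\times10^7$ V/m². This accommodates 300 kHz secular frequencies with a 3 MHz drive.
- **Quadrupole moment:** $|\Theta|\le37\,ea_0^2$, which gives $\|Q\|_1k/R_0^3\le S$.

In the first sum of Eq. (8), only $l=2$ survives. With $|\sum_jw_j\rho_j^{-8}|=0.591$, it is at most

$$
3\cdot\tfrac85\cdot0.591\cdot(0.0273)^4\,S<1.58\times10^{-6}\,S .
$$

The last bracket in Eq. (9) is at most $5.8\,S/\rho_j$, and the prefactor is 161. Using $\sum_j|w_j|\rho_j^{-7}=2.12$ and $\sum_j|w_j|\rho_j^{5}=2.84\times10^3$, the second sum is at most $0.83\times10^{-6}\,S$.

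Since $\mu\propto\sqrt S$, the bound (8) contributes at most

$$
|\delta\mu|/\mu\approx1.2\times10^{-6}. \tag{14}
$$

This covers the unknown offset, all motion, the quadrupole shift, and the interference of the ion's field with the ambient field. Step (iv) leaves a small image-charge background, estimated in Appendix D.

For the statistical error we take $T=2$ s and $5\times10^4$ shots. Including step (iv), $W=53.5$, and Eq. (11) gives $6\times10^{-5}$. Application (A) needs only the two inner spheres, with weights $-1.025$ and $7.904$, and lowers this to $2\times10^{-5}$.

## V. An experimental proposal

A fixed three-dimensional optical lattice would overlap a millimeter-scale Paul trap, and a tweezer would deliver the molecule to the chosen site. Because the lattice never moves, its light force on the ion is the same in every shot, as assumption 3 requires. The displacements are integer multiples of $b$, so the laser wavelength sets the length scale.

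Two microwave pulses would form the Ramsey sequence, followed by state-resolved detection of the molecule. Short sequences would first locate each line to within one fringe. The ion only needs to be kept cold, and to be shuttled away for step (iv).

Ramsey coherence times of 3.3(2) s and 15(6) s have been measured for single RbCs molecules in tweezers [1]. Our estimate assumes comparable coherence in a tighter lattice inside an ion trap, which has not been demonstrated. Reaching the projection-noise limit also requires the ion to be stable relative to the lattice to about a nanometer between shots. Larger drifts add noise, but they are included in $\mathbf a$ and so obey the same bias bound.

## VI. Summary and outlook

We have shown that a trapped ion provides an absolute standard for molecular EDMs. Within second-order Stark theory, the $R^{-4}$ coefficient of the spherically averaged line shift is independent of the trap, the ambient fields and the motion. A finite protocol extracts it with exponentially small bias.

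For RbCs, the geometric bias bound is about three orders of magnitude below the best uncertainty projected in Ref. [9]. The projected statistical error is about a hundred times smaller than the uncertainty of Ref. [7]. It is comparable to that of the best capacitor measurements [5,6], but needs a single molecule per shot and no calibrated field.

The identity and the bias bounds are proved within Eq. (2). Higher-order shifts are only estimated, in Appendix D, and the largest must be subtracted to reach the quoted precision. The signal grows as $q^2$, so multiply charged ions would shorten the measurement or allow larger spheres.

## Appendix A: Trace of the Stark tensor

Let $\mathbf u$ be the molecular axis and $\Pi_J$ the projector on level $J$. The second-order Stark operator in that level is

$$
V_J=-\frac{\mu^2}{2hB}\,\Pi_J(\mathbf u\cdot\mathbf E)\left[\frac{\Pi_{J+1}}{J+1}-\frac{\Pi_{J-1}}{J}\right](\mathbf u\cdot\mathbf E)\Pi_J . \tag{A1}
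$$

The second term is absent for $J=0$. The rotational line strengths are [15]

$$
\sum_i\Pi_Ju_i\Pi_{J+1}u_i\Pi_J=\frac{J+1}{2J+1}\Pi_J,\qquad
\sum_i\Pi_Ju_i\Pi_{J-1}u_i\Pi_J=\frac{J}{2J+1}\Pi_J .
$$

Summing $V_J$ over three orthogonal unit fields therefore gives $-\mu^2/2hB$ for $J=0$, and the zero operator for $J\ge1$. This proves Eq. (3) for any state of the upper level, including states entangled with nuclear spins. The electronic polarizability of a rigid rotor does not change the result. Its scalar part is common to both levels, and its tensor part is traceless.

For $J=1$, the shifts are $1/10$ for $m_J=0$ and $-1/20$ for $m_J=\pm1$, in units of $\mu^2E^2/hB$ and with the axis along $\mathbf E$ [15]. Let $\varrho$ be the rotational density matrix in the Cartesian basis of $J=1$. Then

$$
K=\kappa\left(\tfrac7{10}+\tfrac9{10}\operatorname{Re}\varrho\right), \tag{A2}
$$

so $\|K\|\le8\kappa/5$.

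In the same basis, $\langle u_iu_j\rangle=(\delta_{ij}+2\operatorname{Re}\varrho_{ij})/5$. The quadrupole energy is $-\Theta\,u_iu_j\partial_iE_j/2$. Since $\nabla\cdot\mathbf E=0$, we may take $Q=-\Theta\operatorname{Re}\varrho/5h$, which gives $\|Q\|_1=|\Theta|/5h$.

## Appendix B: Proof of Theorem 2

### 1. Size of the multipoles

For a unit vector $\mathbf v$,

$$
|(\mathbf v\cdot\nabla)^tR^{-1}|=t!\,|P_t(\mathbf v\cdot\mathbf n)|/R^{t+1}\le t!/R^{t+1}.
$$

A symmetric multilinear form on Euclidean space attains its norm with all arguments equal [16]. The same bound therefore holds for mixed directional derivatives. Since $\mathbf C_l=-k(-\mathbf a\cdot\nabla)^l\nabla R^{-1}/l!$, we obtain, with $x=|\mathbf a|/R$,

$$
|\mathbf C_l|\le(l+1)\,kx^l/R^2,\qquad\|\nabla\mathbf C_l\|\le(l+1)(l+2)\,kx^l/R^3 . \tag{B1}
$$

### 2. The error bound

The rules average exactly every term whose angular degree is at most $N+1$. These terms are

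- $\mathbf C_l\cdot K\mathbf C_{l'}$ with $l+l'<N$;
- $\mathbf C_l\cdot K\mathbf F_s$ with $l+s\le N$;
- $Q:\nabla\mathbf C_l$ with $l<N$.

By the proof of Theorem 1, they contribute $\kappa k^2/R^4$, the $b_l$ terms with $l\le N/2-1$, and a multiple of $1/R$. Equation (6) converts the first into $S$ and cancels the last. The $b_l$ terms give the first sum in Eq. (8).

We bound the remaining terms pointwise. Put $y=\max(x,R/D)\le\eta$. By Eq. (B1), the three remainders are at most

$$
\frac{\|K\|k^2}{R^4}\sum_{t\ge N}\binom{t+3}{3}y^t,
$$

$$
\frac{2\|K\|kG}{R}\sum_{t\ge N}\left[\binom{t+2}{2}+t+1\right]y^t,
$$

$$
\frac{\|Q\|_1k}{R^3}\sum_{t\ge N}(t+1)(t+2)\,y^t .
$$

In the second expression, the binomial collects the terms with $s\ge1$ and $l+s-1=t$. The extra $t+1$ covers $s=0$.

For $t\ge4$, all three coefficients are at most $\binom{t+3}{3}$. Because $\binom{N+i+3}{3}\le\binom{N+3}{3}\binom{i+3}{3}$, each series is at most $\binom{N+3}{3}y^N/(1-\eta)^4$.

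Now use $y^N\le x^N+(R/D)^N$ and average over realizations. This bounds the total remainder by $\tau(R)$. The rules have positive weights summing to one, so Eq. (8) follows.

### 3. Exponential convergence

Take $\rho_j=\lambda^j$ for $j=0,\dots,N$, with $\lambda=2^{1/N}$. Consider the set of $N$ exponents

$$
\mathcal E=\{-N-2,-N,\dots,-6\}\cup\{-1\}\cup\{0,2,\dots,N-2\}.
$$

Define the weights by

$$
\sum_{j=0}^Nw_jz^j=\prod_{p\in\mathcal E}\frac{z-\lambda^p}{\lambda^{-4}-\lambda^p}. \tag{B2}
$$

Setting $z=\lambda^p$ shows that they annihilate $\rho^p$ for every $p\in\mathcal E$. Setting $z=\lambda^{-4}$ gives the normalization in Eq. (6).

The first sum in Eq. (8) then vanishes. So does the contribution of every part of $\nu_b$ with degree below $N$. The rest of $\nu_b$ is at most $\nu_*\eta^N/(1-\eta)$.

All roots of the polynomial (B2) are positive, so its coefficients alternate in sign. Evaluating it at $z=-1$, with $\theta=(\ln2)/N$, gives

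$$
W=\prod_{p\in\mathcal E}\frac{\lambda^2\cosh(p\theta/2)}{\sinh(|p+4|\theta/2)} .
$$

Here $\lambda^{2N}=4$. Since $|p|\le3N/2$, each hyperbolic cosine is below 1.14. Furthermore,

$$
\prod_{p\in\mathcal E}|p+4|=3\cdot2^{N-1}\left(\tfrac N2-1\right)!\left(\tfrac N2+1\right)!\ \ge\ 3\,N!\ \ge\ 3(N/e)^N .
$$

With $\sinh z\ge z$, this yields

$$
W\le\frac43\left(\frac{2.28\,e}{\ln2}\right)^N<\frac43\,9^N .
$$

Since $\tau=O(N^3\eta^N)$, Eq. (10) follows. A product rule with $N/2+1$ Gauss latitudes and $N+2$ equally spaced longitudes has the required degree. The total number of positions is therefore $O(N^3)$. ∎

## Appendix C: Averaging rules on lattice sites

Give equal weight to all sites related by permutations and sign changes of the coordinates. Such a rule is exact to degree seven if it is exact for the invariant polynomials of that degree or less [13]. On the sphere, these are spanned by $1$ and

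$$
I_4=X^2Y^2+Y^2Z^2+Z^2X^2,\qquad I_6=X^2Y^2Z^2 .
$$

Their spherical means are $1$, $R^4/5$ and $R^6/105$. Three orbits therefore give three linear equations. In lattice units, the solutions are as follows, rounded here.

| $R^2$ | Orbit | Sites | $I_4$ | $I_6$ | Total weight |
|---|---|---|---|---|---|
| 41 | (6,2,1) | 48 | 184 | 144 | 0.465886 |
| 41 | (5,4,0) | 24 | 400 | 0 | 0.278340 |
| 41 | (4,4,3) | 24 | 544 | 2304 | 0.255774 |
| 81 | (9,0,0) | 6 | 0 | 0 | 0.042436 |
| 81 | (8,4,1) | 48 | 1104 | 1024 | 0.603328 |
| 81 | (7,4,4) | 24 | 1824 | 12544 | 0.354236 |

All weights are positive. The rule for $R^2=324$ is the rule for $R^2=81$ with the coordinates doubled.

## Appendix D: Effects outside the bias bound

The following are order-of-magnitude estimates for the parameters of Sec. IV.

### 1. Higher-order shifts

The rotational hyperpolarizability has relative size at most of order $(\mu E/hB)^2\approx2\times10^{-6}$.

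The Stark force displaces a molecule of mass $M$ in a site of frequency $\Omega$. This changes the shift by a fraction of order $8hS/M\Omega^2R_0^2\approx10^{-5}$.

The largest correction is the mixing of $J=1$ sublevels separated by a frequency $\Delta$. Its relative size is up to $S/\Delta\approx10^{-3}$ for $\Delta=150$ kHz. Computing it to 1% from the known hyperfine structure leaves $10^{-5}$. It cancels in an average over the complete $J=1$ manifold, because mixing preserves the trace.

Hyperfine energies also modify the denominators in Eq. (A1), at relative order $\Delta/B$. As in any Stark measurement, this is corrected using measured line frequencies. It affects the conversion from $\kappa$ to $\mu$, but not Theorem 1.

### 2. Image charges

Step (iv) removes the background except for the ion's image field, which is of order $k/D^2$. This field is nearly static, so it interferes mainly with the static trap field, of gradient $m\omega_z^2/q$. By orthogonality, only parts of equal degree contribute. The uniform and linear parts give a residual of about $10^{-6}S$. Additional spheres that annihilate $R^0$ and $R^2$ remove both.

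### 3. Lattice geometry

A fractional error in the lattice period gives twice that fractional error in $\mu$. For beam waists $w_0=300$ µm, diffraction changes the period by $2b^2/\pi^2w_0^2\approx7\times10^{-7}$.

A shear of the lattice enters at first order, through $Q$ and the anisotropic part of $K$. For a single line, the angles between the lattice axes must therefore be known at the target accuracy. The first-order shear term vanishes in application (A).

## References

1. D. K. Ruttley, T. R. Hepworth, A. Guttridge, and S. L. Cornish, Nature **637**, 827 (2025); arXiv:2408.14904.
2. T. R. Hepworth *et al.*, arXiv:2412.15088.
3. D. K. Ruttley *et al.*, arXiv:2607.15976.
4. L. Karpa and O. Dulieu, arXiv:2409.16833.
5. J. M. L. J. Reinartz and A. Dymanus, Chem. Phys. Lett. **24**, 346 (1974).
6. J. A. Sherman *et al.*, Phys. Rev. Lett. **108**, 153002 (2012).
7. P. K. Molony *et al.*, Phys. Rev. Lett. **113**, 255301 (2014).
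8. A. L. Collopy, J. Schmidt, D. Leibfried, D. R. Leibrandt, and C.-W. Chou, arXiv:2207.10215.
9. J. Mur-Petit and J. J. García-Ripoll, *Measuring molecular electric dipoles using trapped atomic ions and ultrafast laser pulses*, arXiv:1306.1416.
10. J. Mur-Petit and J. J. García-Ripoll, *Collective modes of a trapped ion-dipole system*, arXiv:1306.2773.
11. F. J. Lowes, J. Geophys. Res. **71**, 2179 (1966).
12. S. R. Lundeen, Adv. At. Mol. Opt. Phys. **52**, 161 (2005).
13. V. I. Lebedev, USSR Comput. Math. Math. Phys. **16**(2), 10 (1976).
14. W. M. Itano, J. Res. Natl. Inst. Stand. Technol. **105**, 829 (2000).
15. C. H. Townes and A. L. Schawlow, *Microwave Spectroscopy* (Dover, 1975).
16. S. Banach, Studia Math. **7**, 36 (1938).
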